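# The classification of Kähler submanifolds with parallel pluri-mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We classify locally the Kähler submanifolds of $\mathbb R^n$ with parallel pluri-mean curvature, in all dimensions and codimensions. Two kinds of factors occur besides the known ones: Hopf tubes over minimal Lagrangian surfaces in $\mathbb CP^2$, and a class of Kähler surfaces in $S^7$ governed by triality. We show that the second class contains infinitely many compact tori with holonomy $U(2)$. We also determine the half isotropic examples and the compact ones with finite fundamental group.*

## 1. Introduction

A sphere of constant mean curvature in 3-space is round, by Hopf's theorem, whereas tori of constant mean curvature exist in abundance. Spheres, tori and all other such surfaces can be deformed locally by rotating the second fundamental form. Burstall, Eschenburg, Ferreira and Tribuzy [BEFT, Theorem 1] proved that an isometric immersion $f:M\to\mathbb R^n$ of a simply connected Kähler manifold has such an associated family precisely when the $(1,1)$-part of its second fundamental form $\alpha$ is parallel. One then says that $f$ has *parallel pluri-mean curvature* (ppmc). They listed three classes of examples: surfaces with parallel mean curvature, pluriminimal immersions ($\alpha^{(1,1)}=0$), and extrinsic symmetric immersions. The construction of further examples was left open.

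The subject goes back to [FT1]. Later work treats isotropic ppmc immersions [EFT1], those with large nullity [FT2], lower bounds for the codimension [EKT], and characterizations of the standard embeddings of $\mathbb CP^2$ and $Q^3$ [EFT2].

In this paper we find all ppmc immersions, with no additional hypothesis (Theorem 1). If $M$ is irreducible of complex dimension at least 3, the known examples are the only ones (Theorem 2). In complex dimension 2 there is one more class. It consists of minimal submanifolds of $S^7$, and it corresponds to primitive maps into the 6-symmetric space $Spin(8)/U(2)$ (Theorem 3). If $M$ has a flat factor, there are also Hopf tubes, whose fibres are paired by the complex structure with other flat directions.

The classification gives all half isotropic ppmc immersions (Theorem 4) and a Hopf theorem for compact $M$ with finite fundamental group (Theorem 5). The assumption on the fundamental group is needed: we construct compact ppmc tori of complex dimension 2 in $S^7$ which are locally irreducible and not locally symmetric (Theorem 6). We do not classify all compact members of the new class.

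Several tools are borrowed. Holonomy is used to study ppmc immersions in [EKT]. Primitive maps and their loops of flat connections are described in [BP]; a 6-symmetric space plays a similar role for minimal Lagrangian surfaces in $\mathbb CP^2$, see [DKM]. Tori of constant mean curvature were obtained in [EKnT] by opening nodes of a spectral curve and making periods rational, and Ch. 8 adapts that idea. The facts on $\mathfrak{so}_8$ that we need are proved in an appendix.

## 2. The list of ppmc immersions

Let $M$ be a connected Kähler manifold of complex dimension $m$, and $f:M\to\mathbb R^n$ an isometric immersion with normal bundle $N$ and shape operators $A_\xi$. All tensors, including the inner product, are extended complex multilinearly. We write $V=T'M$. Since $D\alpha$ is symmetric, $f$ is ppmc if and only if $D\alpha$ has type $(3,0)+(0,3)$.

The building blocks are the following immersions, at any scale.

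- **(A)** Pluriminimal Kähler immersions.
- **(B)** Surfaces with parallel mean curvature vector (cf. [Y]).
- **(C)** The standard embeddings of the irreducible compact Hermitian symmetric spaces, and the immersions of the quadrics $Q^m=G_2^+(\mathbb R^{m+2})$, $m\ge2$, sending a plane to the orthogonal projection onto it. For $m=2$ this is $S^2\times S^2\to\mathbb R^3\otimes\mathbb R^3$.
- **(D)** *Exceptional* immersions: ppmc immersions with $m=2$ such that $|\alpha(x,\bar x)|$ is a positive constant on the unit vectors $x\in V$. They are described in Theorem 3.
- **(E)** Lines, circles, and *Hopf tubes* $(t,p)\mapsto e^{it}\varphi(p)\in\mathbb C^3$, where $\varphi:\Sigma\to S^5$ is a minimal Legendrian surface.

A factor of type (E) has a parallel unit vector field, its *axis*. This is the unit tangent of the line or circle, and $\partial_t$ for the tube.

**Theorem 1.** *A Kähler immersion is ppmc if and only if it is locally congruent to a product of immersions of types (A)–(E). Here $J$ is the given complex structure on the factors (A)–(D) and on the surfaces $\Sigma$, and an arbitrary constant orthogonal complex structure on the span of the axes.*

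Sufficiency is easy. Immersions of type (C), lines and circles have $D\alpha=0$. A Hopf tube $g$ is Lagrangian, so multiplication by $i$ is a parallel isomorphism from its tangent bundle to its normal bundle. Since $\alpha(\partial_t,X)=i\,dg(X)$, we get $(D\alpha)(\partial_t,\cdot)=0$. Moreover $\alpha(z,\bar z)=-g$ is parallel for unit $z\in T'\Sigma$. Thus $D\alpha$ lives on $\Sigma$ and has type $(3,0)+(0,3)$.

Necessity is proved in Ch. 3–6. From now on $f$ is ppmc. For $\xi\in N^c$ and $x,y,z,w\in V$ define $L_\xi\in\operatorname{End}V$ and $Q_\xi,B,C$ by
$$\langle L_\xi x,\bar y\rangle=\langle\alpha(x,\bar y),\xi\rangle,\qquad Q_\xi(x,y)=\langle\alpha(x,y),\xi\rangle,$$
$$B(x,\bar y,z,\bar w)=\langle\alpha(x,\bar y),\alpha(z,\bar w)\rangle,\qquad C(x,y,z,\bar w)=\langle\alpha(x,y),\alpha(z,\bar w)\rangle .$$
Let $N^o\subset N^c$ be spanned by $\alpha(V,\bar V)$, with orthogonal complement $N^1$. The map $L$ is parallel, injective on $N^o$ and zero on $N^1$. Call its image $\mathcal L$.

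The tensor $B$ is parallel. As $R(V,V)=0$, the Gauss equation shows that $B$ is symmetric in $x,z$ and in $\bar y,\bar w$, and that $C$ is symmetric in $x,y,z$. By the Codazzi equation, $D_{\bar u}C=0$ for $u\in V$, and $(D_uC)(x,y,z,\bar w)$ is symmetric in $u,x,y,z$.

We have $R^N(V,V)=0$ by [BEFT, Lemma 1]. The Ricci equation turns this into
$$Q_\xi(x,L_{\xi'}y)-Q_\xi(L_{\xi'}x,y)=Q_{\xi'}(x,L_\xi y)-Q_{\xi'}(L_\xi x,y).\tag{1}$$
Write $v\otimes\phi$ for the endomorphism $x\mapsto\phi(x)v$, and put $v^*=\langle\,\cdot\,,\bar v\rangle$. If $L_\xi=v\otimes\phi$, the right side of (1) is the 2-form $Q_{\xi'}(v,\cdot)\wedge\phi$. Hence
$$Q_\xi(v',\cdot)\wedge\phi'=Q_{\xi'}(v,\cdot)\wedge\phi\qquad\text{if } L_\xi=v\otimes\phi,\ L_{\xi'}=v'\otimes\phi'.\tag{2}$$
Another special case is
$$Q_\xi(Sx,y)=Q_\xi(x,Sy)\quad\text{for all }S\in\mathcal L,\qquad\text{if }L_\xi\in\mathbb C I.\tag{3}$$

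## 3. Splitting

The mean curvature vector is parallel. A local graph representation of $f$ therefore solves an analytic elliptic system of fourth order, and $f$ is real analytic [Mr].

We may assume that $M$ is simply connected. Let $TM=T_0\oplus T_1\oplus\dots\oplus T_r$ be the de Rham decomposition, with $T_0$ flat, and let $V=\bigoplus V_a$ accordingly. The holonomy group is a product of groups $H_a$, $a\geq1$, acting irreducibly on $T_a$. By Berger's theorem [Be, Ch. 10], $H_a$ is $U(k)$, $SU(k)$, $Sp(k/2)$ or the isotropy group of a Hermitian symmetric space, where $k=\dim V_a$. In every case $H_a$ contains a scalar different from 1.

We use Moore's lemma [Mo]: if $E\subset TM$ is parallel and $\alpha(E,E^\perp)=0$, then $f$ is locally a product along $E$ and $E^\perp$. If $E$ is $J$-invariant, both factors are ppmc. Call $T_a$ ($a\ge1$) *free* if $\alpha(T_a,T_a^\perp)=0$.

**Lemma 1.** *Fix $a\ge1$ and let $V_a^\perp$ be the sum of the other $V_b$. Up to the symmetries of $B$, its only components involving both $V_a$ and $V_a^\perp$ are*
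$$B(x,\bar y,u,\bar w)=\langle x,\bar y\rangle\,h(u,\bar w),\qquad x,y\in V_a,\quad u,w\in V_a^\perp .$$
*Here $h$ is a semipositive Hermitian form, which vanishes if and only if $T_a$ is free.*

**Proof.** The tensor $B$ is $H_a$-invariant. The scalar in $H_a$ kills components with one or three arguments from $T_a^c$. Since $T_a$ is irreducible over $\mathbb R$, there is no invariant symmetric bilinear form on $V_a$. Schur's lemma now gives the formula. Finally $|x|^2h(u,\bar u)=|\alpha(u,\bar x)|^2=|\alpha(u,x)|^2$ by the Gauss equation. ∎

**Lemma 2.** *If $a\ge1$ and $\dim V_a\ge2$, then $T_a$ is free.*

**Proof.** Otherwise choose a unit eigenvector $w\in V_a^\perp$ of $h$ with eigenvalue $c>0$. For $x,y\in V_a$, Lemma 1 gives
$$L_{\alpha(w,\bar y)}=c\,w\otimes y^*,\qquad L_{\alpha(x,\bar w)}=c\,x\otimes w^*.$$
So (2) reads
$$C(x,w,\cdot,\bar y)\wedge w^*=C(x,w,\cdot,\bar w)\wedge y^*.$$
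Taking two independent $y$, we find $C(x,w,\cdot,\bar w)=\kappa(x)w^*$ for a linear form $\kappa$. Then $C(x,w,x',\bar y)=-\kappa(x)\langle x',\bar y\rangle$ for $x'\in V_a$, and symmetry in $x,x'$ forces $\kappa=0$. Thus $C(x,w,\cdot,\bar w)=0$ and $C(x,w,\cdot,\bar y)\in\mathbb Cw^*$. Together with Lemma 1, this says
$$A_{\alpha(w,\bar w)}x=cx,\qquad A_\xi w\in\mathbb Cw+\mathbb C\bar w\quad\text{for all }\xi\in N_a:=\operatorname{span}\alpha(V_a,\bar V_a).\tag{4}$$

We claim $\dim N_a\ge3$. The trace part of $V_a\otimes\bar V_a$ has nonzero image because $h\neq0$. The traceless part has nonzero image too, since $\langle x,\bar y\rangle\langle z,\bar u\rangle$ is not symmetric in $x,z$. The latter image is the complexification of a real $H_a$-module without fixed vectors, so it has dimension at least 2. This proves the claim.

By (4) there is a nonzero $\xi\in N_a$ with $A_\xi w=0$. Now $R(w,\bar y)=0$, and $N_a$ is the image of $V_a\otimes\bar V_a$ under a parallel map. Hence $R^N(w,\bar y)\xi=0$, and the Ricci equation gives $\alpha(w,A_\xi\bar y)=0$. The Gauss equation with $R(w,x)=0$, together with (4), yields
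$$0=\langle\alpha(w,A_\xi\bar y),\alpha(x,\bar w)\rangle=\langle\alpha(x,A_\xi\bar y),\alpha(w,\bar w)\rangle=c\,\langle\xi,\alpha(x,\bar y)\rangle .$$
Since $N_a$ is closed under conjugation, $\xi=0$. This is a contradiction. ∎

## 4. Irreducible immersions

**Theorem 2.** *Let $M$ be locally irreducible with $m\ge2$, and let $f$ be ppmc. Then $f$ is pluriminimal, or locally of type (C), or $m=2$ and $f$ is exceptional.*

**Proof.** Assume $B\ne0$, since otherwise $f$ is pluriminimal. Let $H$ be the holonomy group and $\mathfrak h\subset\operatorname{End}V$ its complexified Lie algebra. Put $\eta=\sum\alpha(e_j,\bar e_j)$ for a unitary basis of $V$. Then $|\eta|^2=\sum|\alpha(e_j,\bar e_k)|^2\ne0$, so $L_\eta$ is a nonzero multiple of $I$.

View $B$ as an invariant Hermitian form on $S^2V$, and set
$$B_0(x,\bar y,z,\bar w)=\langle x,\bar y\rangle\langle z,\bar w\rangle+\langle z,\bar y\rangle\langle x,\bar w\rangle .$$
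If $H$ is $U(m)$, $SU(m)$ or $Sp(m/2)$, then $S^2V$ is irreducible and $B=bB_0$. For $m=2$ this always applies, and $f$ is exceptional. So let $m\geq3$.

For the other holonomy groups, $M$ is locally Hermitian symmetric of rank at least 2. Then $S^2V$ has two inequivalent irreducible summands [S], whence $B=aR+bB_0$.

The space $\mathcal L$ is the image of the operator $\hat B:x\otimes y^*\mapsto L_{\alpha(x,\bar y)}$. We have $\hat B_0(S)=S+(\operatorname{tr}S)I$. In the symmetric case $I\in\mathfrak h$, and $\hat R$ has image $\mathfrak h$ and kernel $\mathfrak h^\perp$, the complement for the trace form. So $\mathcal L=\mathfrak h$ if $b=0$, and $\mathcal L\supset\mathfrak h^\perp+\mathbb CI$ if $b\neq0$.

For a quadric or its dual, $\mathfrak h=\mathbb CI+\mathfrak{so}(V)$ for a symmetric form $(\ ,\ )$, and $\hat B$ is scalar on $\mathfrak{so}(V)$. Thus there are four cases:

1. $\mathcal L=\operatorname{End}V$.
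2. $M$ is symmetric of rank $\ge2$, not of quadric type, and $\mathcal L\supset\mathfrak h^\perp$.
3. $M$ is of quadric type, $b\neq0$, and $\mathcal L$ consists of all $(\ ,\ )$-symmetric endomorphisms.
4. $M$ is symmetric of rank $\ge2$ and $\mathcal L=\mathfrak h$.

We show that $D\alpha=0$ in each case.

*Cases 1 and 2.* In Case 1 put $X=V\setminus0$ and $\Psi_v=V^*$. In Case 2 let $X$ be the $H^c$-orbit of a highest weight vector, and let $\Psi_v$ be the annihilator of $\mathfrak hv=T_vX$. This orbit has codimension at least 2; see the table in [FH, 3.1].

In both cases $v\otimes\Psi_v\subset\mathcal L$ and $\dim\Psi_v\ge2$ for $v\in X$. Moreover, given $\phi\ne0$, those $v'\in X$ for which $\Psi_{v'}$ has dimension at least 2 modulo $\phi$ span $V$. In Case 1 this holds because $m\ge3$. In Case 2 it holds because $\phi(v')\neq0$ implies $\phi\notin\Psi_{v'}$.

Fix $v\in X$. For $0\neq\phi\in\Psi_v$ let $\xi\in N^o$ satisfy $L_\xi=v\otimes\phi$. By (2), $Q_\xi(v',\cdot)\wedge\phi'\wedge\phi=0$ for all $v'\in X$ and $\phi'\in\Psi_{v'}$. Hence $Q_\xi(v',\cdot)\in\mathbb C\phi$ for a spanning set of $v'$, and so $Q_\xi\in\mathbb C\phi^2$.

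But $Q_\xi$ depends linearly on $\phi$, while $\phi_1^2,\phi_2^2,(\phi_1+\phi_2)^2$ are independent whenever $\phi_1,\phi_2$ are. Thus $Q_\xi=0$. Now (1) gives $Q_{\xi'}(v,\cdot)\wedge\phi=0$ for every $\xi'$ and every $\phi\in\Psi_v$. So $Q_{\xi'}(v,\cdot)=0$. As $X$ spans $V$, we obtain $\alpha^{(2,0)}=0$ and hence $D\alpha=0$.

*Cases 3 and 4.* The vectors $\xi$ with $L_\xi\in\mathbb CI$ form a parallel subbundle containing $N^1$ and $\eta$. For such $\xi$ consider the symmetric trilinear form $q=\langle D\alpha,\xi\rangle$ on $V$. Differentiating (3) shows that any $S\in\mathcal L$ can be moved from one argument of $q$ to another. Hence
$$q(SS'x,y,z)=q(x,Sy,S'z)=q(S'Sx,y,z).$$
Since $\mathcal L$ is not commutative, the invariant subspace $[\mathcal L,\mathcal L]V$ is all of $V$. So $q=0$.

It follows that $D\alpha$ has no $N^1$-component. It also follows that $A_\eta$ is parallel, hence scalar, so that $\operatorname{tr}L_{\alpha(x,y)}=Q_\eta(x,y)=0$. It remains to show $C=0$. Then $\alpha^{(2,0)}$ and its derivative take values in $N^1$, and $D\alpha=0$ follows.

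In Case 4, the symmetric map $(x,y,z)\mapsto L_{\alpha(x,y)}z$ belongs to the second prolongation of $\mathfrak h$. By the theorem of Cartan and Kobayashi–Nagano [FH, Theorem 1.1], the only irreducible linear Lie algebras with nonzero second prolongation are $\mathfrak{gl},\mathfrak{sl},\mathfrak{sp},\mathfrak{csp}$. In rank at least 2, $\mathfrak h$ is none of these. So $C=0$.

In Case 3, the form $\tilde C(x,y,z,u)=(L_{\alpha(x,y)}z,u)$ is totally symmetric and traceless. Let $v\neq0$ be a null vector of $(\ ,\ )$, choose $w$ with $w^*=(v,\cdot)$, and put $\xi=\alpha(v,\bar w)$. Then $L_\xi=b\,v\otimes(v,\cdot)$ and $Q_\xi=\tilde C(v,v,\cdot,\cdot)$. For $v'\notin\mathbb Cv$, apply (2) with $L_{\xi'}=v'\otimes(v',\cdot)$. It shows that $\tilde C(v,v,v',\cdot)$ is a combination of $(v,\cdot)$ and $(v',\cdot)$. Hence $\tilde C(v,v,v',v)=0$ if $(v,v')=0$. As $m\geq3$, such $v'$ can tend to $v$. So the harmonic quartic $\tilde C(v,v,v,v)$ vanishes on the null cone, and it is therefore zero.

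Thus $D\alpha=0$. By Ferus' classification [F], the locally irreducible Kähler submanifolds with this property are of type (C); see [BEFT, Ch. 7]. ∎

## 5. Exceptional immersions

Identify $\mathbb R^8$ with $W=\mathfrak{su}_3$, carrying the invariant inner product for which $e=\frac i3\operatorname{diag}(1,1,-2)$ is a unit vector. Then $W^c=W_{-1}\oplus W_0\oplus W_1$, where $\operatorname{ad}e=ik$ on $W_k$. The dimensions are $2,4,2$.

Let $G=Spin(W)$, with Lie algebra $\mathfrak g$. The appendix constructs a $\mathbb Z_6$-grading $\mathfrak g^c=\bigoplus\mathfrak g_k$ with
$$\bar{\mathfrak g}_k=\mathfrak g_{-k},\qquad \mathfrak g_0=\operatorname{ad}W_0\cong\mathfrak{gl}_2,\qquad \mathfrak g_1=\operatorname{ad}W_1\oplus P.$$
The elements of $P$ map $W_k$ to $W_{k-1}$ and kill $e$. Restriction to $W_1$ identifies $P$ with the unique 4-dimensional irreducible $SU(2)$-submodule of $\operatorname{Hom}(W_1,W_0)$.

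A map $F$ from a complex surface to $G$ is a *primitive frame* if
$$F^{-1}dF=\omega_0+\Phi+\bar\Phi,$$
where $\omega_0$ has values in $\mathfrak g_0$ and $\Phi=\operatorname{ad}\theta+\psi$ is a $(1,0)$-form with values in $\operatorname{ad}W_1\oplus P$. We call $F$ *nondegenerate* if $\theta:T'\to W_1$ is everywhere invertible.

**Theorem 3.** *Locally and up to similarities, the exceptional immersions are exactly the maps $f=Fe$, where $F$ is a nondegenerate primitive frame. They are minimal in $S^7$.*

**Proof.** Let $F$ be given. For $x\in T'$ we have $df(x)=-iF\theta(x)$. So $f$ is an immersion, $df(T')=FW_1$ is isotropic, and $N^c=FW_0$.

The forms $\Phi,\bar\Phi$ interchange $W_0$ and $W_1+W_{-1}$. Hence $\omega_0$ gives both the tangent and the normal connection. It preserves $W_1$, so the induced metric is Kähler. Since $\bar\psi$ kills $W_1$, we find, identifying $TM$ with its image,
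$$\alpha(Fv,F\bar w)=F(i[v,\bar w]),\qquad v,w\in W_1.\tag{5}$$
This is parallel because $\omega_0$ acts by derivations. By $U(2)$-invariance $B=bB_0$ with $b>0$, so $f$ is exceptional. The orbit $\mathbb CP^2=\operatorname{Ad}(SU(3))e$ is an example, with $\psi=0$.

Conversely, let $f$ be exceptional. Polarization gives $B=bB_0$ with $b>0$, so $L:N^o\to\operatorname{End}V$ is bijective. If $L_\xi\in\mathbb CI$, then (3) gives $Q_\xi(v,\cdot)\wedge\phi=0$ for all $v,\phi$, and thus $Q_\xi=0$.

Taking $\xi\in N^1$, we see that $\alpha$ has values in the parallel bundle $N^o$ of rank 4. So $f$ lies in an affine $\mathbb R^8$ [Er]. Taking $\xi=\eta$, we see that $f$ is minimal in a sphere and that $\operatorname{tr}L_{\alpha(x,y)}=0$. Normalize the sphere to be the unit sphere of $W$. Then $|\eta|^2=6b=4$, so $B$ agrees with that of the orbit $\mathbb CP^2$.

A local unitary frame $F:W_1\to df(V)$ therefore extends uniquely to a real isometry of $W$ satisfying (5). Taking traces gives $Fe=f$. After a fixed reflection if necessary, $F$ lifts locally to $G$.

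The part of $F^{-1}dF$ preserving $W_0$ and $W_{\pm1}$ consists of the connection forms. It preserves the parallel tensor (5), so it is determined by its action on $W_1$ and lies in $\operatorname{ad}W_0$.

Evaluate the remaining part on $x\in V$, where $df(x)=Fv$. By (5) it equals $\operatorname{ad}(iv)+\psi(x)$, where $\psi(x)$ maps $W_k$ to $W_{k-1}$ and $F\psi(x)w=\alpha(x,Fw)$ for $w\in W_1$. Under $L$, this map $W_1\to W_0$ becomes the tensor $(y,z)\mapsto L_{\alpha(x,y)}z$. That tensor is symmetric and traceless, and such tensors form the 4-dimensional irreducible $SU(2)$-module. So $\psi(x)\in P$. ∎

## 6. Products of surfaces

We now finish the proof of Theorem 1. Split off all free $T_a$. By Theorem 2 they give factors of types (A)–(D). By Lemma 2, we may then assume that every $T_a$ with $a\ge1$ is a plane bundle which is not free. Its Gauss curvature is nonzero on a dense set, by analyticity. Let $z_a$ denote a unit vector in $V_a$.

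**Lemma 3.** *For every parallel normal field $\nu$, the operator $A_\nu$ is parallel.*

**Proof.** The operator $A_\nu$ is a Codazzi tensor, and it commutes with all shape operators. The latter fact implies that $\alpha$ vanishes on pairs of eigenvectors with different eigenvalues.

A Codazzi tensor satisfies $\sum_{\rm cyclic}R(X,Y)A_\nu Z=0$. Taking $X,Y\in T_a$ and $Z\perp T_a$ shows that $A_\nu$ preserves each $T_a$. The Codazzi equation then shows that each block of $A_\nu$ is parallel along the other summands.

For $a\geq1$, the eigenvalues on $T_a$ are $c\pm|Q_\nu(z_a,z_a)|$ with $c$ constant. As $T_a$ is not free, at each point one of them is also an eigenvalue on $T_a^\perp$. Hence the holomorphic quadratic differential $Q_\nu|_{V_a}$ has constant length on each leaf of $T_a$. The leaf is not flat, so this differential vanishes. Thus $A_\nu=cI$ on $T_a$.

It remains to consider $A=A_\nu|_{T_0}$ on a leaf of $T_0$. The field $\eta_0=\operatorname{tr}\alpha|_{T_0}$ is parallel, so $\operatorname{tr}A$ is constant. Work where the multiplicities of $A$ are locally constant. Let $E$ be an eigenbundle of rank $d$ with eigenvalue $\kappa$, and let $E'$ be its complement in $T_0$. For sections $Y,Y'$ of $E$, the Codazzi equation for $A$ gives
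$$(D_YY')^{E'}=\langle Y,Y'\rangle\,U,\qquad(\kappa-A)U=(\operatorname{grad}\kappa)^{E'},$$
with $U\in E'$.

Put $\mu=\operatorname{tr}\alpha|_E$. From $\alpha(E,E')=0$ and the Gauss equation we get $\alpha(E,E)\perp\alpha(E',E')$. In particular $\langle\mu,\eta_0-\mu\rangle=0$. The Codazzi equation for $\alpha$ gives
$$D_X\mu=\langle U,X\rangle\mu-d\cdot\alpha(X,U),\qquad X\in E'.$$
Differentiating $\langle\mu,\eta_0-\mu\rangle=0$ along $U$, we obtain
$$0=|U|^2|\mu|^2+d\cdot\langle\alpha(U,U),\eta_0\rangle .$$
By flatness, the last inner product equals $\sum_j|\alpha(U,X_j)|^2\geq0$ for an orthonormal basis $X_j$ of $T_0$. Where $\kappa\ne0$ we have $\mu\ne0$, and so $U=0$.

Thus the gradient of each eigenvalue lies in its own eigenspace. Since the trace is constant, all eigenvalues are constant. On a flat space, a Codazzi tensor with constant trace satisfies $\Delta A=0$. Hence $0=\Delta|A|^2=2|DA|^2$. ∎

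Apply Lemma 3 to the fields $\alpha(z_a,\bar z_a)$, and to the real and imaginary parts of $\alpha(w,\bar w')$ for parallel $w,w'\in V_0$. The common eigenbundles of their shape operators are parallel, and by Moore's lemma they split $f$ as a product.

Let $E$ be one of these eigenbundles, $\pi$ the projection onto it, and $g$ the corresponding factor of $f$. Then $E$ is the sum of $E_0=E\cap T_0$ and some of the $T_a$. The normal fields $\alpha(z_a,\bar z_a)$, for $T_a\subset E$, and $\alpha(\pi w,\pi\bar w')$ are parallel and umbilic for $g$. The mean curvature vector of $g$ is a linear combination of them.

If $g$ is minimal, their shape operators are traceless and hence zero. These fields are values of $\alpha$, so they vanish. Any $T_a\subset E$ would then be free by Lemma 1. Hence $g$ is flat and minimal, that is, a product of lines.

Otherwise $g$ is minimal in a sphere, which we normalize to be the unit sphere about 0. Let $\alpha^S=\alpha+\langle\ ,\ \rangle g$ be the second fundamental form of $g$ in the sphere. An umbilic vector in the span of the values of $\alpha|_E$ is a multiple of $g$. Therefore
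$$\alpha^S(z_a,\bar z_a)=0,\qquad\alpha^S(\pi w,\pi\bar w')=0.\tag{6}$$

**Lemma 4.** *In this situation $g$ is a circle, a minimal surface in a sphere, the immersion $S^2\times S^2\to\mathbb R^3\otimes\mathbb R^3$, or a Hopf tube. The plane bundles occurring in these descriptions are $J$-invariant.*

**Proof.** Suppose $\dim E_0\ge2$. By (6), the form $\alpha^S(\pi\cdot,\pi\cdot)$ on $T_0$ has no $(1,1)$-part, so its kernel is $J$-invariant. This kernel is the complement of $E_0$, because a kernel vector in $E_0$ would produce sectional curvature 1. So $E_0$ is $J$-invariant. On its $(1,0)$-part we have $B(x,\bar y,z,\bar w)=\langle x,\bar y\rangle\langle z,\bar w\rangle$, and the symmetry of $B$ forces $\dim E_0=2$.

Thus $E$ is a sum of $J$-invariant planes and at most one line, and at most one summand is flat. A single summand gives a circle or a minimal surface. Suppose there are several. Choose a nonflat one $T_a$, and put $z=z_a$. We claim
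$$\alpha^S(\pi u,\pi v)=0\qquad\text{for all }u,v\in V_a^\perp.\tag{7}$$

For $u,v,x\in V_a^\perp$, Lemma 3 applied to $\nu=\alpha(z,\bar z)$ gives
$$(D_zC)(u,v,x,\bar z)=(D_uC)(v,x,z,\bar z)=0 .$$
Also $D_{\bar z}C=0$. So the component $C(u,v,x,\bar z)$ is parallel along $T_a$. The curvature $R(z,\bar z)$ acts on it by a multiple of the Gauss curvature, so this component vanishes. Further $C(u,v,z,\bar z)=\langle\pi u,\pi v\rangle$, and $L_{\alpha(u,\bar z)}v=0$ by Lemma 1. Therefore
$$A_{\alpha(u,\bar z)}v=\langle\pi u,\pi v\rangle\,\bar z.$$

Regard $g$ as a vector valued function on $M$, and take $u,v$ constant along the leaves of $T_a$. By the last formula and the ppmc condition, the function
$$\alpha^S(\pi u,\pi v)=D^2g(u,v)+\langle\pi u,\pi v\rangle g$$
is killed by $\partial_{\bar z}$. So it is harmonic on these leaves. On the other hand, the leaf Laplacian satisfies $\Delta_ag=-2g$ and commutes with derivatives along the other factors. The same function is therefore an eigenfunction with eigenvalue $-2$. This proves (7).

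If there were two further summands, we could choose $u,v$ with nonzero projections $\pi u,\pi v$ in their respective complexifications. The Gauss equation and (6) would give $|\alpha(\pi u,\pi v)|^2=|\pi u|^2|\pi v|^2\neq0$, contradicting (7). So there is exactly one further summand.

*Suppose it is a plane.* By (6) and (7) its leaves are great 2-spheres. It is then nonflat, and the same argument applies to $T_a$. Hence $g$ is the restriction of a bilinear map on $\mathbb R^3\times\mathbb R^3$. For $X,X'$ in the first plane and $Y,Y'$ in the second, the Gauss equation gives
$$\langle\alpha(X,Y),\alpha(X',Y')\rangle=\langle X,X'\rangle\langle Y,Y'\rangle.$$
Also $\alpha(X,Y)\perp g$. So the induced linear map on $\mathbb R^3\otimes\mathbb R^3$ is isometric.

*Suppose it is a line,* spanned by a parallel unit field $T=\partial_t$. Then $g_{tt}=-g$, so $g=\cos t\,\varphi+\sin t\,\chi$ with $\varphi,\chi$ defined on a leaf of $T_a$. Since $JT\perp E$, we have $\alpha(T,\bar z)=\alpha(T-iJT,\bar z)$. Hence $\alpha(T,\cdot)$ is parallel.

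For $X,Y\in T_a$ the Gauss equation gives $\langle\alpha(T,X),\alpha(T,Y)\rangle=\langle X,Y\rangle$. So $\varphi,\chi,d\varphi(X_j),d\chi(X_j)$ are orthonormal when $X_1,X_2$ are. Write $A_{\alpha(T,X)}Y=\langle X,Y\rangle T+S(X,Y)$ with $S(X,Y)\in T_a$. Then
$$\partial_tD^2g(X,Y)=-\langle X,Y\rangle g_t-dg(S(X,Y)).$$
Differentiate again in $t$ and take normal parts. At $t=0$, the resulting equation and the one just displayed become
$$D^2\varphi=-\langle\ ,\ \rangle\varphi+d\chi\circ S,\qquad D^2\chi=-\langle\ ,\ \rangle\chi-d\varphi\circ S.$$
These show that the span of the six vectors is constant. They also show that the orthogonal complex structure defined on this span by $i\varphi=\chi$ and $i\,d\varphi=d\chi$ is constant. Thus $g=e^{it}\varphi$ with $\varphi$ Legendrian in $S^5$, and $\varphi$ is minimal by (6). ∎

The span of the axes is the orthogonal complement of a $J$-invariant subbundle, so it is $J$-invariant. This completes the proof of Theorem 1.

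## 7. Half isotropic and compact immersions

A ppmc immersion is *half isotropic* if $\alpha(V,V)\perp N^o$, that is, if $C=0$. This includes all immersions whose associated family is trivial [BEFT, Ch. 5].

**Theorem 4.** *The half isotropic ppmc immersions are locally the products of pluriminimal immersions, minimal surfaces in round spheres, and immersions of type (C).*

**Proof.** These products are half isotropic; for type (C) see [BEFT, Ch. 7]. Conversely, let $C=0$. The shape operators used for the splitting in Ch. 6 then commute with $J$. So each $E$ is $J$-invariant, and $\dim E_0\ne1$. All factors are therefore of types (A)–(D) and half isotropic. A half isotropic surface with nonzero parallel mean curvature has umbilic mean curvature vector, so it is minimal in a sphere. An exceptional factor has $\alpha^{(2,0)}\in N^o\cap N^1=0$, so it is the standard $\mathbb CP^2$. ∎

**Theorem 5.** *Let $M$ be compact with finite fundamental group, and let $f$ be ppmc. Then the lift of $f$ to the universal cover is a product of immersions of type (C) and minimal immersions of 2-spheres into round spheres.*

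**Proof.** We may assume that $M$ is simply connected. Then $T_0=0$, and the splittings above are global. No compact factor is pluriminimal. A surface factor is a sphere, so its holomorphic differential $Q_\eta$ vanishes and it is minimal in a round sphere.

For an exceptional factor, the bundle $V\oplus\bar V\oplus\operatorname{End}V\cong T^cM\oplus N^o$ is trivial. Its second Chern class is $(2c_2-c_1^2)+(4c_2-c_1^2)$. Hence
$$c_1^2=3c_2.\tag{8}$$
Since $c_2=2+b_2>0$, the surface is rational or of general type. In the latter case (8) would make it a ball quotient by the Miyaoka–Yau theorem, which is impossible. In the former case $c_1^2+c_2=12$ gives $c_2=3$, so the surface is biholomorphic to $\mathbb CP^2$. See [BHPV] for these facts.

Now $C$ is a holomorphic section of $S^3V^*\otimes V$. On any line $V=\mathcal O(2)\oplus\mathcal O(1)$, so this bundle is negative there. Thus $C=0$, and the factor is the standard $\mathbb CP^2$. ∎

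## 8. Examples

**Theorem 6.** *There are infinitely many pairwise non-isometric Kähler metrics on compact complex 2-tori which have holonomy $U(2)$ and admit a minimal ppmc immersion into the unit sphere $S^7$. None of them is locally symmetric.*

**Proof.** Put $\zeta=e^{i\pi/3}$. Let $\sigma$ be the automorphism of $G^c=Spin(8,\mathbb C)$ acting on $\mathfrak g_k$ by $\zeta^k$. A bar denotes conjugation with respect to $G$; it commutes with $\sigma$.

*Step 1. A flat example.* Consider the Clifford torus $x\mapsto\frac12(e^{2ix_1},\dots,e^{2ix_4})$. Give $\mathbb R^4$ the complex structure whose $(1,0)$-vectors are
$$v=\Big(\frac{iw}{\sqrt2},\ \frac{w+\sqrt2z}{\sqrt6},\ \frac{w+\sqrt2\zeta^2z}{\sqrt6},\ \frac{w+\sqrt2\zeta^4z}{\sqrt6}\Big),\qquad z,w\in\mathbb C.$$
These vectors are isotropic, and $|v|^2=|z|^2+|w|^2$. Also $|\alpha(v,\bar v)|^2=4\sum|v_j|^4=\frac43|v|^4$. Since $D\alpha=0$, the torus is exceptional.

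Translations are induced by a maximal torus of $SO(8)$, whose generators interchange the tangent and normal spaces. So Theorem 3 gives a nondegenerate primitive frame $e^{X(x)}$, where
$$X=\Phi_0+\bar\Phi_0:\ \mathbb C^2\to\mathfrak t$$
is a real isomorphism onto a Cartan subalgebra of $\mathfrak g$, and $\Phi_0:\mathbb C^2\to\mathfrak g_1$ is complex linear. We have $\sigma X(x)=X(\zeta x)$. Thus the lattice $\Gamma=\{x:e^{X(x)}=1\}$ is a $\mathbb Z[\zeta]$-module.

Choose four mutually orthogonal roots $\beta_1,\dots,\beta_4$ of $D_4$. They determine four commuting copies of $\mathfrak{su}_2$. Choose bases $H_a,Y_a,Z_a$ of these with
$$H_a\in\mathfrak t,\qquad [Z_a,H_a]=Y_a,\qquad[Z_a,Y_a]=-H_a.$$
The $H_a$ span $\mathfrak t$. Put $Z(x)=\operatorname{Ad}(e^{-X(x)})\sum Z_a$.

*Step 2. Two factorization problems.* For $\lambda=e^{is}$ let $t=(\lambda^3-\lambda^{-3})/2i=\sin3s$. The set $|t|\le\frac12$ consists of six disjoint discs $D_j\ni\zeta^j$. Let $\Omega$ be the complement of their interiors in the Riemann sphere. For small real $\varepsilon$, put $y=t\sqrt{1+\varepsilon^2/t^2}$ on $\Omega$. Define $\gamma_x:\partial\Omega\to G^c$ by
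$$\gamma_x=\exp\big(-\arctan(\varepsilon/t)\,Z(x)\big)\ \text{ on }\partial D_0,\qquad\gamma_x(\zeta\lambda)=\sigma\gamma_x(\lambda).$$
On $\partial D_0$ we have
$$y\operatorname{Ad}(\gamma_0^{-1})H_a=tH_a+\varepsilon Y_a,\tag{9}$$
which extends holomorphically to $D_0$.

There are unique maps $K$ on $\Omega$ and $K_+$ on $\bigcup D_j$, with values in $G^c$ near 1, holomorphic inside and Hölder continuous up to the boundary, such that
$$K=\gamma_xK_+\ \text{ on }\partial\Omega,\qquad\sum_{\lambda^6=-1}\log K(\lambda)=0.$$
Indeed, the derivative at 0 of $(A,A_+)\mapsto\log(e^Ae^{-A_+})$ is $A-A_+$. On normalized pairs this is an isomorphism onto the Hölder functions on $\partial\Omega$, by the Cauchy integral and Liouville's theorem. So the inverse function theorem applies. It applies uniformly in $x$ because $Z(x)$ is bounded.

The solution $K(x,\lambda)$ is analytic in $(\varepsilon,x)$ and $\Gamma$-periodic in $x$. Uniqueness gives
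$$K(x,\zeta\lambda)=\sigma K(x,\lambda),\qquad\overline{K(x,1/\bar\lambda)}=K(x,\lambda).$$

Similarly, let $q$ be the unique holomorphic function on $\Omega$ with $q(\infty)=0$ such that $q-\zeta^j/y$ extends holomorphically to $D_j$ for every $j$. Uniqueness gives $q(\zeta\lambda)=\zeta^4q(\lambda)$. Put
$$p=yq,\qquad p^*(\lambda)=\overline{p(1/\bar\lambda)}.$$
Then $p(\zeta\lambda)=\zeta p(\lambda)$, and $p=O(\lambda)$ both at $0$ and at $\infty$. On $\partial D_0$, both $p$ and $p^*$ equal 1 plus $y$ times a function holomorphic in $D_0$.

*Step 3. The frames.* For $\lambda\in\Omega\setminus\{0,\infty\}$ set
$$F(x,\lambda)=\exp\big(p(\lambda)\Phi_0(x)+p^*(\lambda)\bar\Phi_0(x)\big)\,K(x,\lambda).$$
This has the same two symmetries as $K$. On $\partial D_0$ the exponent is $X(x)+yh$, where $h$ is $\mathfrak t^c$-valued and holomorphic in $D_0$. Since $\gamma_x=e^{-X(x)}\gamma_0e^{X(x)}$, we get
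$$F=\gamma_0\cdot\exp\big(y\operatorname{Ad}(\gamma_0^{-1})h\big)\,e^{X(x)}K_+ .$$
The first factor is independent of $x$, and the rest is holomorphic in $D_0$ by (9). So $F^{-1}d_xF$ extends holomorphically over $D_0$, and by symmetry over all $D_j$.

This form has at most simple poles at $0$ and $\infty$. The symmetries therefore give
$$F^{-1}d_xF=\omega_0+\lambda\Phi+\lambda^{-1}\bar\Phi,\qquad\Phi=\Big(\lim_{\lambda\to\infty}\frac p\lambda\Big)\operatorname{Ad}\big(K(x,\infty)^{-1}\big)\Phi_0,\tag{10}$$
with $\omega_0$ in $\mathfrak g_0$ and $\Phi$ a $(1,0)$-form in $\mathfrak g_1$. At $\varepsilon=0$ we have $K=1$ and $p=\lambda$.

Thus for small $\varepsilon$ and $|\lambda|=1$, $\lambda\in\Omega$, the map $F(\cdot,\lambda)$ is a nondegenerate primitive frame on all of $\mathbb C^2$. It can be written
$$F(x,\lambda)=e^{X(p(\lambda)x)}K(x,\lambda).$$
If $kp(\lambda)\in\mathbb Z[\zeta]$ for a positive integer $k$, then $F$ descends to $\mathbb C^2/k\Gamma$.

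*Step 4. Closing the periods.* The function $p$ is analytic in $\varepsilon^2$. Expanding $y$ and $1/y$, we find
$$q=\frac\lambda t-\frac{\varepsilon^2}2q_1+O(\varepsilon^4),\qquad\frac p\lambda=1+\frac{\varepsilon^2}2\rho+O(\varepsilon^4),\qquad\rho=\frac1{t^2}-\frac{tq_1}\lambda,$$
where $q_1-\zeta^j/t^3$ is holomorphic in $D_j$. The function $\rho$ is rational in $\lambda^6$, with its only pole at $\lambda^6=1$. Near $s=0$,
$$\rho=\frac{1-e^{-is}}{\sin^23s}+O(s)=\frac i{9s}+\frac1{18}+O(s).$$
Hence $\rho=\frac1{18}+\frac i3\cot3s$, and
$$\log p=is+\varepsilon^2\Big(\frac1{36}+\frac i6\cot3s\Big)+O(\varepsilon^4).$$
So $(\varepsilon^2,s)\mapsto p$ is a local diffeomorphism at $(0,\pi/6)$. Since $\mathbb Q(\zeta)$ is dense in $\mathbb C$, there are pairs $(\varepsilon,\lambda)$ with arbitrarily small $\varepsilon>0$ for which $F$ descends to a compact torus.

*Step 5. The holonomy.* The linearization of the problem for $K$ is solved by
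$$\partial_\varepsilon K|_{\varepsilon=0}=A_0-\frac16\sum_{j=0}^5\cot\Big(\frac{s-j\pi/3}2\Big)\sigma^jZ(x),$$
where $A_0\in\mathfrak g$ is independent of $\lambda$. At $\lambda=\infty$ this equals $A_0-iu$, where $u=\frac16\sum\sigma^jZ(x)$.

By the Maurer–Cartan equation, the curvature of the induced metric is $-[\Phi\wedge\bar\Phi]$, with values in $\mathfrak g_0\cong\operatorname{End}W_1$. Since $\Phi_0$ and $\bar\Phi_0$ commute, (10) gives
$$[\Phi(v),\bar\Phi(w)]=2i\varepsilon\,\operatorname{ad}\Phi_0(v)\operatorname{ad}\bar\Phi_0(w)\,u+O(\varepsilon^2)=-2i\varepsilon\sum_{a=1}^4\ell_a(v)\overline{\ell_a(w)}\,u_a+O(\varepsilon^2).$$
Here $\ell_a=\beta_a\circ\Phi_0$, and $u_a$ is the $\sigma$-average of $\operatorname{Ad}(e^{-X(x)})Z_a$.

On $\mathfrak t$ we have $\sigma^2-\sigma+1=0$. So the $\sigma$-orbit of a root is a regular hexagon, and it contains all roots in its plane. Two orthogonal roots therefore lie in different such planes. It follows that the $\ell_a$ are pairwise non-proportional, and so the forms $\ell_a\otimes\bar\ell_a$ span a space of dimension at least 3.

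Averaging over $\sigma$ does not kill any root vector. Hence all $u_a$ are nonzero for generic $x$. They are then independent, since they belong to different orbits of root spaces. For small $\varepsilon\ne0$, the curvature at such a point thus spans at least three dimensions.

The restricted holonomy group is therefore $SU(2)$ or $U(2)$. A Ricci flat metric on a torus is flat, so it is $U(2)$. A locally symmetric metric with this holonomy would have universal cover $\mathbb CP^2$ or the ball, whereas ours is $\mathbb C^2$. Finally, the curvature is nonzero and tends uniformly to zero with $\varepsilon$. So infinitely many of these metrics are non-isometric. ∎

**Remark.** Every compact exceptional immersion satisfies (8). We do not know whether one exists on a ball quotient.

## Appendix: A grading of $\mathfrak{so}_8$

As a module over $\mathfrak{sl}_3=W^c$,
$$\mathfrak g^c=\Lambda^2W^c=\mathfrak{sl}_3\oplus\mathcal U\oplus\bar{\mathcal U},\qquad\mathcal U=S^3(\mathbb C^3)^*.$$
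The summands of $\Lambda^2\mathcal U$ are $\bar{\mathcal U}$ and a module of dimension 35. Those of $\mathcal U\otimes\bar{\mathcal U}$ have dimensions $1,8,27,64$. Hence
$$[\mathcal U,\mathcal U]\subset\bar{\mathcal U},\qquad[\mathcal U,\bar{\mathcal U}]\subset\mathfrak{sl}_3.$$
This is the $\mathbb Z_3$-grading of the triality automorphism fixing $PSU(3)$, cf. [WG].

Say that an element has *weight* $k$ if $e$ acts on it by $ik$. Such an element maps $W_j$ to $W_{j+k}$. The weights on $\mathfrak{sl}_3$ are $-1,0,1$. On $\mathcal U$ they are $-1,0,1,2$, and the weight spaces are irreducible $SU(2)$-modules of dimensions $4,3,2,1$.

Assign to an element of weight $k$ the degree $k$, $k+2$ or $k-2$ modulo 6, according as it lies in $\mathfrak{sl}_3$, $\mathcal U$ or $\bar{\mathcal U}$. By the bracket relations above this is a Lie algebra grading, and conjugation reverses degrees. Degree 0 is $\operatorname{ad}W_0$. Degree 1 is $\operatorname{ad}W_1\oplus P$, where $P$ is the 4-dimensional weight $-1$ space of $\mathcal U$.

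Restriction identifies the whole weight $-1$ space of $\mathfrak g^c$ with $\operatorname{Hom}(W_1,W_0)$. The irreducible $SU(2)$-summands of the latter have dimensions $2,2,4$, which characterizes $P$. Finally, $\psi\mapsto\psi e$ is an $SU(2)$-map from $P$ to the 2-dimensional space $W_{-1}$, so it is zero.
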